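# Optimal Cohort-Anchored HonestDiD

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu (2025) places HonestDiD restrictions on cohort-level block biases and shows that, in a balanced panel, two estimators give the same identified and confidence sets. This paper extends that equivalence to every linear estimator that is unbiased under parallel trends and to unbalanced panels. It then determines how short a valid confidence set can be in the Gaussian model. For any finite union of polyhedral restrictions and any covariance, the most powerful test uses at most one least favorable point per polyhedron. Under relative magnitudes, the existing procedure inverts exponentially many tests. I give a polynomial-time confidence bound that is valid for every covariance. Under weak dependence it attains the optimal excess length both under parallel trends and in the worst case, with sharp constants when the leading terms dominate. The existing confidence set can exceed the optimum by an unbounded factor.

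## 1. Introduction

A difference-in-differences (DiD) estimate is only as credible as the parallel trends (PT) assumption behind it. HonestDiD (Rambachan and Roth, 2023; hereafter RR) replaces PT by a restriction that ties post-treatment violations to pre-treatment ones. For staggered adoption, Liu (2025) restricts each cohort's *block bias*, the gap between its untreated trend and that of a fixed control group.

Building on Arkhangelsky and Samkov (2024) and Aguilar-Loyo (2025), Liu maps block biases invertibly into the biases of two estimators. These are the imputation estimator of Borusyak et al. (2024) and the not-yet-treated estimator of Callaway and Sant'Anna (2021). Propositions 3 and 4 of Liu (2025) show that the two have the same identified and confidence sets under the Relative Magnitudes (RM) and Second Differences (SD) restrictions.

That result leaves three questions. It covers two estimators and requires a balanced panel. Its RM confidence set is a union of exponentially many sets, and could not be computed in an application with nine cohorts. Finally, its efficiency under RM is unknown, because the efficiency bounds of Armstrong and Kolesár (2018) require a convex restriction.

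I first show that a linear estimator has a block-bias decomposition if and only if it is unbiased under PT, and that all such estimators are equivalent (Proposition 1). This holds for arbitrary restrictions, with missing outcomes, and with discrete covariates.

I then characterize optimal inference. The most powerful test of a candidate effect is a likelihood ratio test against a prior with at most one atom per polyhedron (Proposition 2). Under RM with random-walk errors, the exponentially many atoms collapse into a product. The exactly optimal confidence bound then replaces each cohort's maximum by a soft maximum (Proposition 3).

The main result is an explicit formula for the optimal excess length under RM, together with one polynomial-time bound that attains it under PT and in the worst case (Proposition 4). With many cohorts, Liu's confidence set exceeds the optimum under PT by a factor of order at least $\sqrt{\log T}$, where $T$ is the number of periods. I also show that no procedure is within a constant factor of the optimum at every parameter value.

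The closest work on RM inference is Bei (2023), who sharpens confidence intervals for unions of bounds by modified conditioning. Least favorable priors go back to Lehmann (1952) and are approximated numerically by Elliott et al. (2015). Goldenshluger et al. (2015) test unions of convex hypotheses optimally up to logarithmic factors. My formula contains the sparse detection boundary of Ingster (1997) and Donoho and Jin (2004), and Chhor et al. (2022) give sup-norm testing rates for a single block. The worst-case lower bound adapts the moment-matching method of Lepski et al. (1999) and Cai and Low (2011).

Section 2 gives the decomposition, Section 3 the exactly optimal procedures, and Section 4 the optimal excess length. Section 5 concludes. Appendix A contains the proofs.

## 2. Block bias and the bias decomposition

### 2.1 Setup

Units are partitioned into finitely many fixed groups. Group $g$ adopts treatment at $t_g$, with $t_g=\infty$ if it never does, and is observed in the periods $O_g\subseteq\{1,\dots,T\}$. A group can be a cohort, or the part of a cohort with a given covariate value and pattern of missing outcomes.

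Let $\bar y$ stack the observed group-period sample means. Without anticipation or spillovers, $\mathbb E\bar y=m+\tau$. Here $m_g(t)$ is the mean untreated outcome, and the effect $\tau_{g,t}$ is zero for $t<t_g$. PT states that $m$ is *additive*, a group effect plus a period effect. I identify $\tau$ with its treated cells, and the target is $\theta=\ell'\tau$ with $\ell\ne0$.

**Assumption 1 (Design).** Every treated group $g$ is observed at least twice before $t_g$. It has fixed control weights $P_{gk}\ge0$, summing to one, on groups $k$ with $t_k>t_g$ and $O_k\supseteq O_g$.

Such weights exist whenever one never-treated group is fully observed. Liu's design is the case of a balanced panel, groups equal to cohorts, and $P_{gk}$ proportional to the size $N_k$ of each later-treated or never-treated cohort.

The block bias $\Delta_{g,t}$ is the gap $m_g(t)-\sum_kP_{gk}m_k(t)$, minus its value in the last observed period before $t_g$. Its *increments* are its changes between consecutive observed periods. Let $d_g\in\mathbb R^{K_g}$ collect the pre-treatment increments.

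Let $\Delta_{\rm pre}$ stack the $d_g$ and a basis of the contrasts among never-treated cells that vanish on additive arrays. There are no such contrasts if there is one never-treated group. Let $\Delta_{\rm post}$ stack the $\Delta_{g,t}$ with $t\ge t_g$. Write $\Delta=\mathbf Bm$, $X=\mathbf B\bar y$ and $\mu=\mathbb EX$.

### 2.2 Estimator equivalence

Consider the Markov chain on groups with transition probabilities $P_{gk}$, stopped at a never-treated group. Let $V_{gk}$ be the probability that it visits $k$ when started at $g$. The matrix $\mathbf V$ has entry $V_{gk}$ between the treated cells $(g,t)$ and $(k,t)$, and zeros across dates.

**Proposition 1 (Decomposition and equivalence).** *Let Assumption 1 hold and let $\hat\tau=\mathbf L\bar y$.*

*(a) The bias of $\hat\tau$ is a linear function of $\Delta$ alone if and only if $\hat\tau$ is unbiased under PT for every $\tau$. In that case there is a matrix $\Gamma$ such that*

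$$\mathbb E\hat\tau-\tau=\Gamma\Delta_{\rm pre}+\mathbf V\Delta_{\rm post},\qquad \binom{X_{\rm pre}}{\hat\tau}=\mathbf WX,\qquad \mathbf W=\begin{pmatrix}\mathbf I&0\\ \Gamma&\mathbf V\end{pmatrix},\qquad\det\mathbf W=1 .$$

*(b) For every restriction $\Delta\in\Lambda$, all these estimators have the identified set*

$$\mathcal S(\mu)=\{\ell'\mathbf V(\mu_{\rm post}-\Delta_{\rm post}):\Delta\in\Lambda,\ \Delta_{\rm pre}=\mu_{\rm pre}\}$$

*and the plug-in set $\mathcal S(X)$. Given a common estimate of $\operatorname{Var}(\bar y)$ and common tie-breaking, they also have the same conditional, hybrid and fixed-length confidence sets of RR.*

In Liu's design, the chain visits a later cohort $k$ exactly when its first step into $\{k,k+1,\dots,\infty\}$ lands on $k$. Thus $V_{gk}=N_k/(N_k+N_{k+1}+\dots+N_\infty)$, which is Liu's adjustment weight. RM and SD depend only on increments, so the choice of reference period does not affect them. Proposition 1 therefore contains Liu's Propositions 3 and 4. Part (a) is related to the imputation representation of unbiased estimators in Borusyak et al. (2024).

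## 3. Cohort inference

### 3.1 Most powerful tests

As in the finite-sample analysis of RR and Liu, let $X\sim N(\mu,\Sigma)$ in $\mathbb R^n$, with $\Sigma$ known and nonsingular. Fix $\alpha\in(0,1/2)$. A confidence set is valid if, for every $\mu$, it covers each $\theta\in\mathcal S(\mu)$ with probability at least $1-\alpha$.

**Proposition 2 (One atom per polyhedron).** *Let $\Lambda$ be a union of $J$ polyhedra. Fix $\mu_0$ and $\theta\notin\mathcal S(\mu_0)$ such that $\mathcal H=\{\mu:\theta\in\mathcal S(\mu)\}$ is nonempty. There are at most $J$ points $\mu_j\in\mathcal H$ and weights $\pi_j>0$ such that the test that rejects when*

$$\sum_j\pi_j\exp\{(\mu_j-\mu_0)'\Sigma^{-1}X\}<1$$

*has size exactly $\alpha$ on $\mathcal H$ and is most powerful against $\mu_0$.*

Inverting these tests excludes each $\theta\notin\mathcal S(\mu_0)$ with the largest probability available to any valid confidence set. For $J=1$ the test is affine, as in Armstrong and Kolesár (2018). For a single cohort under RM, the setting of RR, it has at most $2K_1$ atoms.

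### 3.2 The identified set under RM

RM bounds the absolute value of each post-treatment increment of group $g$ by $\bar M\|d_g\|_\infty$, where $\bar M>0$. Put

$$c=\ell'\mathbf V\mu_{\rm post},\qquad \xi_{g,r}=\sum_{t\ge r}(\mathbf V'\ell)_{g,t},\qquad a_g=\bar M\|\xi_g\|_1,$$

with $r$ running over the observed treated periods of $g$. Each post-treatment increment enters $\theta$ with coefficient $-\xi_{g,r}$ and ranges freely over its interval. Hence $\mathcal S(\mu)$ is the interval centered at $c$ with upper endpoint

$$f(\mu)=c+\sum_{g=1}^Ga_g\|d_g\|_\infty ,$$

where I retain the $G$ groups with $a_g>0$. The function $f$ is the maximum of $\prod_g2K_g$ linear functions.

An upper bound $U(X)$ is *valid* if $\mathbb P_\mu(U\ge f(\mu))\ge1-\alpha$ for every $\mu$. The upper end of any valid confidence set is a valid bound, so the lower bounds below apply to all such sets. Conversely, valid bounds for $\ell$ and $-\ell$ at level $\alpha/2$ give an interval that covers the whole identified set with probability at least $1-\alpha$.

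Following Armstrong and Kolesár (2018), I measure excess length by a quantile. For fixed $\gamma\in(\alpha,1)$, define

$$Q_\mu(U)=\inf\{\rho:\mathbb P_\mu(U<f(\mu)+\rho)\ge\gamma\},\qquad R_0=\inf_UQ_0(U),\qquad R_{\max}=\inf_U\sup_\mu Q_\mu(U),$$

with infima over valid bounds. By translation, $R_0$ is the optimal excess length at every $\mu$ with $d=0$, and in particular under PT.

Let $\hat c$ and $\hat d_{gr}$ denote the sample versions of $c$ and $d_{gr}$, and write

$$\sigma_0=\operatorname{sd}(\hat c),\qquad Z_{gr}=\frac{\hat d_{gr}}{\operatorname{sd}(\hat d_{gr})},\qquad b_g=a_g\max_r\operatorname{sd}(\hat d_{gr}),\qquad\bar\sigma^2=\sigma_0^2+\sum_gb_g^2 .$$

### 3.3 The exactly optimal bound

**Proposition 3 (Soft maximum).** *Suppose that $\hat c$ and all the $\hat d_{gr}$ are independent, and that $\operatorname{sd}(\hat d_{gr})$ does not depend on $r$. There are $h_0^*,\dots,h_G^*>0$ with $\sigma_0h_0^*+\sum_gb_gh_g^*=R_0$, and a constant $k$, such that*

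$$U^*=\hat c+\frac{\sigma_0}{h_0^*}\sum_{g=1}^G\log\sum_{r=1}^{K_g}\cosh(h_g^*Z_{gr})+k$$

*is valid and has $Q_\mu(U^*)=R_0$ whenever $d=0$.*

The hypothesis holds in Liu's design when the errors are independent random walks with a common innovation variance. The reason is that the contrasts between each cohort and the pool of later cohorts are mutually orthogonal (Helmert) contrasts.

## 4. Optimal excess length under RM

### 4.1 The length formula

Let $D$ be the unique positive solution of

$$D=\sum_gb_g\omega_g,\qquad\omega_g=\min\{1,(K_gb_g/D)^{1/3}\}.$$

If $\omega_g=1$, then $b_g\le D$ by the equation. Otherwise $b_g<D/K_g$. In both cases $b_g/D\le\omega_g\le1$, so $\sum_gb_g^2\le D^2$. For $x,y\ge0$ define

$$\varrho(x,y)=\begin{cases}\sqrt{2(x+y)}-\sqrt{2y},&y\le x/3,\\ \sqrt{(x-y)_+},&y>x/3.\end{cases}$$

With $x_g=\log K_g$ and $y_g=\log(D/b_g)$, put

$$H=\sum_gb_g\,\varrho(x_g,y_g),\qquad H_{\max}=\sum_gb_g\sqrt{2\log K_g}.$$

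The quantity $H_{\max}$ is the leading cost of estimating each cohort's maximum separately. The smaller quantity $H$ reflects that many cohorts cannot all hide a large pre-trend at once.

### 4.2 A polynomial-time confidence bound

The bound is $U=\min\{U_1,U_2\}$.

For $U_1$, let $\mathcal V_g$ contain the $2K_g$ vectors $v_g$ with $v_g'X=\pm a_g\hat d_{gr}$ for some $r$. Let $\hat v_g$ maximize $v_g'X$. Let $v_0'X=\hat c$ and $\hat v=v_0+\sum_g\hat v_g$. With $\|v\|_\Sigma^2=v'\Sigma v$ and $z=\Phi^{-1}(1-0.9\alpha)$, set

$$U_1=\hat c+z\|\hat v\|_\Sigma+\sum_g\max_{v_g\in\mathcal V_g}\{v_g'X+z\|v_g-\hat v_g\|_\Sigma\}.$$

This is a separable relaxation of the union of Wald bounds. If the population maximizers are unique and $\Sigma\to0$, it equals the Wald bound at the true maximizers with probability tending to one.

The bound $U_2$ pools thresholded pre-trends across cohorts. Define

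$$u_g=\min\Big\{\sqrt{2y_g},\sqrt{(x_g-y_g)_+}\Big\},\qquad\zeta_g=\sqrt{2u_g^2+2(x_g-y_g)_+},\qquad h_g=\zeta_g-u_g+2\omega_g,$$

and note that $\zeta_g-u_g=\varrho(x_g,y_g)$. With $N$ standard normal, let

$$\psi_g(x)=\int_0^{|x|}\min\{1,(y-\zeta_g)_+\}\,dy,\qquad\bar\psi_g(\nu)=\mathbb E\psi_g(\nu+N),$$

$$s_g=\frac{2b_g}{\bar\psi_g'(h_g)},\qquad A^2=\sigma_0^2+\max_gs_g^2+\sum_gK_gs_g^2\bar\psi_g(0).$$

Let $\kappa$ be the largest eigenvalue of the correlation matrix of $(\hat c,\hat d)$, and set

$$U_2=\hat c+\sum_gb_gh_g+\sum_gs_g\sum_r\{\psi_g(Z_{gr})-\bar\psi_g(0)\}+A\Big(\tfrac12+2\kappa\log\tfrac{10}\alpha\Big).$$

Computing $U$ takes one eigenvalue, one scalar root, $O(G)$ univariate normal integrals and $O(n^2)$ further operations.

### 4.3 Optimality

**Assumption 2 (Weak dependence).** For each $g$, $\operatorname{sd}(\hat d_{gr})$ does not depend on $r$. Moreover, $\kappa\le\bar\kappa$ for a fixed $\bar\kappa$.

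In Liu's design, suppose units are independent, and each unit's first differences are stationary with variance at least $\underline v>0$ and covariance matrix at most $\bar v\mathbf I$. Helmert orthogonality then gives $\kappa\le1+\bar v/\underline v$ for all cohort sizes. This allows heteroskedasticity across units and covers independent, AR(1) and random-walk errors.

**Proposition 4 (Optimal excess length).**

*(a) The bound $U$ is valid for every design, target and covariance.*

*Under Assumption 2, for every $\varepsilon\in(0,1)$ there is a constant $C$, depending only on $(\alpha,\gamma,\bar\kappa,\varepsilon)$ and, in (c), on $q$, such that the following hold.*

*(b) Under PT,*

$$\max\Big\{(1-\varepsilon)H-C(\sigma_0+D),\ \frac{\sigma_0+D}C\Big\}\le R_0\le Q_0(U)\le H+C(\sigma_0+D).$$

*(c) If $\sum_g(1+K_g)^{-q}\le1$ for some $q>0$, then*

$$\max\Big\{(1-\varepsilon)H_{\max}-C\bar\sigma,\ \frac{\bar\sigma}C\Big\}\le R_{\max}\le\sup_\mu Q_\mu(U)\le(1+\varepsilon)H_{\max}+C\bar\sigma .$$

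*(d) Every bound with $U'\ge f(X)$ satisfies*

$$Q_0(U')\ge\max\Big\{(1-\varepsilon)H_{\max}-C\sum_gb_g,\ \tfrac12\sum_gb_g\Big\}-C\bar\sigma .$$

Thus $R_0\asymp\sigma_0+D+H$ and $R_{\max}\asymp\bar\sigma+H_{\max}$, and $U$ attains both rates. It attains the exact leading constants when $H$ and $H_{\max}$ dominate the other terms.

The condition in (c) holds with $q=2$ in every design of Liu (2025), since distinct adoption dates give distinct $K_g$. Part (d) applies to every confidence set that contains the plug-in identified set. These include Liu's conditional and hybrid sets, whose tests (Andrews et al., 2023) do not reject when the sample moment inequalities hold.

### 4.4 What the results imply with many cohorts

Take $G$ equal-sized cohorts that adopt at distinct dates in the second half of a balanced panel, with as many never-treated as treated units. Let units be independent, with a common stationary law for first differences that has a bounded spectral density. Fix $\bar M$, and let the target be the average first-period effect. Then $a_g=\bar M/G$ and $K_g\asymp T$. With $\bar b=\sum_gb_g$, we have $b_g\asymp\bar b/G$, $D\asymp\bar b$ and $\bar\sigma=O(\bar b)$.

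If $T\to\infty$ and $\log G/\log T\to\eta<1$, Proposition 4 gives $Q_0(U)\sim R_0\sim\bar b\,\varrho(1,\eta)\sqrt{\log T}$. Liu's excess length exceeds this by an asymptotic factor of at least

$$\frac{\sqrt2}{\varrho(1,\eta)}=\begin{cases}\sqrt{1+\eta}+\sqrt\eta,&\eta\le1/3,\\ \sqrt{2/(1-\eta)},&\eta>1/3.\end{cases}$$

If $G\asymp T$, then $Q_0(U)\asymp R_0\asymp\bar b$, and the factor is of order at least $\sqrt{\log T}$.

With many covariate strata the gain is polynomial. For $G$ groups with equal $b_g=b$, fixed $K_g$ and $\sigma_0=O(b\sqrt G)$, the optimum is of order $bG^{3/4}$, while (d) is of order $bG$.

One might hope for a bound that is rate-optimal at every $\mu$ simultaneously. None exists. For any $\mu_0$, subadditivity of $f$ makes $f(\mu_0)+U(X-\mu_0)$ a valid bound, and its excess length at $\mu_0$ is $Q_0(U)$. When $G\asymp T$, the pointwise optimum is therefore $O(\bar b)$ everywhere. By (c), however, every valid bound has excess length of order at least $\bar b\sqrt{\log T}$ somewhere.

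## 5. Conclusion

Cohort inference does not depend on which unbiased linear estimator is used, and it extends to unbalanced panels. Under RM, one tractable bound attains the optimal excess length both under PT and in the worst case. The worst-case cost of benchmarking each cohort separately cannot be avoided, but the cost under PT can be reduced.

The inference results assume Gaussian coefficients with known covariance, and Proposition 4(b)–(d) also requires Assumption 2. I have not optimized the constants in $U_2$, and I do not claim that $U$ is shorter than existing bounds in short panels. When $H=O(\sigma_0+D)$, the leading constant of $R_0$ is characterized only implicitly, as in Proposition 3. Continuous and time-varying covariates are not covered.

## Appendix A. Proofs and derivations

### A.1 Proof of Proposition 1

Additive arrays lie in the kernel of $\mathbf B$. Conversely, if $\mathbf Bm=0$, the never-treated cells are additive. Each treated group's path is a constant plus an average of its controls' paths, so backward induction on $t_g$ shows that $m$ is additive. The same induction shows that $\mathbf B$ is onto.

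Let $\tilde{\mathbf P}$ have entry $P_{gk}$ between the treated cells $(g,t)$ and $(k,t)$. The controls of $g$ are untreated before $t_g$, so $\mathbf B\tau=(0,(\mathbf I-\tilde{\mathbf P})\tau)$. Along the chain, adoption dates increase strictly and observation sets grow. Hence $(\mathbf I-\tilde{\mathbf P})^{-1}=\sum_i\tilde{\mathbf P}^i=\mathbf V$, which is unit triangular.

(a) A bias that is linear in $\Delta$ vanishes under PT. Conversely, an estimator that is unbiased under PT annihilates additive arrays, so $\mathbf L=(\Gamma,\mathbf V_1)\mathbf B$ for some $\Gamma$ and $\mathbf V_1$. The requirement $\mathbf L\tau=\tau$ forces $\mathbf V_1=\mathbf V$. This gives the stated identities.

(b) Let $\hat\beta=\mathbf WX$ and $\beta=\mathbf W\mu$. If $\Delta_{\rm pre}=\mu_{\rm pre}$, then $\beta_{\rm post}-(\mathbf W\Delta)_{\rm post}=\mathbf V(\mu_{\rm post}-\Delta_{\rm post})$. This gives the identified set, and the same identity gives the plug-in set.

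The conditional and hybrid tests apply the inequalities of each polyhedron to

$$\mathbf W^{-1}(\hat\beta-(0,\tau))=X-(0,\mathbf V^{-1}\tau).$$

Neither this vector nor its estimated covariance involves $\Gamma$. The fixed-length interval optimizes over the estimators $v_{\rm pre}'X_{\rm pre}+\ell'\hat\tau=(v_{\rm pre}+\Gamma'\ell)'X_{\rm pre}+\ell'\mathbf VX_{\rm post}$ with $v_{\rm pre}$ free. This family does not depend on $\Gamma$. ∎

### A.2 Proof of Proposition 2

The null is a union of at most $J$ projections of polyhedra, each closed and convex. Change coordinates so that $\mu_0=0$ and $\Sigma=\mathbf I$. For a finite measure $\pi$ on $\mathcal H$, define

$$L_\pi(x)=\int e^{\eta'x-|\eta|^2/2}\,d\pi(\eta),\qquad\mathcal D(\pi)=\alpha\pi(\mathcal H)+\mathbb E_0(1-L_\pi)_+ .$$

Every level-$\alpha$ test $\varphi$ satisfies $\mathbb E_0\varphi\le\alpha\pi(\mathcal H)+\mathbb E_0[\varphi(1-L_\pi)]\le\mathcal D(\pi)$.

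A minimizing sequence for $\mathcal D$ has bounded mass, so it has a vaguely convergent subsequence. The integrand of $L_\pi(x)$ vanishes as $|\eta|\to\infty$. By dominated convergence and lower semicontinuity of mass, the limit is a minimizer.

Fix any minimizer $\pi$ and let $\mathcal R=\{L_\pi<1\}$. If $\pi\ne0$, then $L_\pi$ is analytic with positive Laplacian, because $0\notin\mathcal H$. So $\{L_\pi=1\}$ is a null set, as it also is when $\pi=0$.

Differentiating $\mathcal D$ in the direction of a point mass gives $\mathbb P_\eta(\mathcal R)\le\alpha$ on $\mathcal H$. In particular, $\pi\ne0$. Differentiating with respect to the scale of $\pi$ then gives $\mathbb P_\eta(\mathcal R)=\alpha$ on the support of $\pi$. Therefore $\mathbb P_0(\mathcal R)=\mathcal D(\pi)$, and $\mathcal R$ is most powerful. Its power exceeds $\alpha$, since $L_\pi$ is nonconstant with mean $\pi(\mathcal H)$.

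The set $\mathcal R$ is convex. Convolutions of log-concave functions are log-concave (Prékopa, 1973), so the analytic function $\eta\mapsto\mathbb P_\eta(\mathcal R)$ is log-concave.

Suppose two support points $\eta\ne\tilde\eta$ lie in one convex piece of $\mathcal H$. The function then equals $\alpha$ on the segment between them, and by analyticity on the whole line. Put $e=\tilde\eta-\eta$. At least one of $e'\eta$ and $e'\tilde\eta$ is nonzero. After changing the sign of $e$ if needed, $\pi$ gives positive mass to $\{\zeta:e'\zeta>0\}$. Then $L_\pi(x+te)\to\infty$ as $t\to\infty$ for every $x$. Hence $\mathbb P_{\eta+te}(\mathcal R)\to0$, a contradiction. Each convex piece therefore contains at most one support point. ∎

### A.3 Proof of Proposition 3

Complete $Z_0=\hat c/\sigma_0$ and the $Z_{gr}$ to independent unit-variance coordinates, with means $\nu$. For $\rho>0$, apply A.2 to the union of half-spaces $\{f\ge\rho\}$.

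Consider the group generated by permutations within each cohort and by sign changes of coordinates other than $Z_0$. It preserves the convex functional $\mathcal D$, so there is an invariant minimizer. It acts transitively on the half-spaces. The support is therefore the orbit of its unique point in

$$\mathcal H_1=\Big\{\sigma_0\nu_0+\sum_gb_g\nu_{g1}\ge\rho\Big\}.$$

This point is fixed by every sign change that preserves $\mathcal H_1$. Its only nonzero coordinates are thus $\nu_0=h_0^*$ and $\nu_{g1}=h_g^*$. Also $h_g^*\ge0$, since otherwise a sign change would give a second support point in $\mathcal H_1$. Averaging over the orbit gives

$$\mathcal R=\Big\{h_0^*Z_0+\sum_g\log\sum_r\cosh(h_g^*Z_{gr})<k'\Big\}.$$

If $h_0^*$ or some $h_g^*$ were zero, a null point on the ignored axis would give $\mathbb P_0(\mathcal R)\le\alpha$. If $h_0^*<0$, the rejection probability would tend to one as $\nu_0\to\infty$. So all are positive. The point lies on the boundary of $\mathcal H_1$, because lowering $\nu_0$ strictly raises the rejection probability.

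Choose $k$ so that $\{U^*<\rho\}=\mathcal R$. Shifting $\hat c$ shifts $U^*$ and $f$ equally, so $U^*$ is valid.

Let $\mathcal P(\rho)=\mathbb P_0(\mathcal R)$. For any valid $U'$, the event $\{U'<\rho\}$ is a level-$\alpha$ test of $f\ge\rho$. Hence $\mathcal P(\rho)\ge\gamma$ for all $\rho>R_0$. Translating a test along $Z_0$ shows that $\mathcal P(\rho)\ge\mathcal P(\rho+\delta)-\delta/\sigma_0$. By A.4 and (A.2) below, $0<R_0<\infty$. Thus $\mathcal P(R_0)\ge\gamma$, and the choice $\rho=R_0$ proves the claim. ∎

### A.4 Proof of validity and of the upper bounds in Proposition 4

*The bound $U_1$.* Let $v=v_0+\sum_gv_g$ attain $f(\mu)=v'\mu$. The triangle inequality gives $U_1\ge v'X+z\|v\|_\Sigma$, so $U_1$ fails with probability at most $0.9\alpha$. Moreover,

$$U_1-f(\mu)\le f(X-\mu)+z\Big(\sigma_0+3\sum_gb_g\Big).$$

The variable $f(X-\mu)$ has mean at most $\sum_gb_g\sqrt{2\log2K_g}$. By the Gaussian Poincaré inequality, its variance is at most $\kappa\bar\sigma^2$. Chebyshev's inequality gives $Q_\mu(U_1)\le H_{\max}+C(\sigma_0+\sum_gb_g)$.

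Under the condition in (c), at most $(1+K_0)^q$ groups have $K_g<K_0$. Splitting the groups at a large $K_0$ gives $\sum_gb_g\le\delta H_{\max}+C_\delta\bar\sigma$ for any $\delta>0$. This proves the upper bound in (c).

*Validity of $U_2$.* For a convex Lipschitz function $F$ of a standard normal vector and $\lambda>0$,

$$\log\mathbb Ee^{-\lambda(F-\mathbb EF)}\le\tfrac12\lambda^2\,\mathbb E|\nabla F|^2. \tag{A.1}$$

This inequality follows from Bobkov and Götze (1999). To check it, let $Y'$ have the normal law tilted by $e^{-\lambda F}$, with relative entropy $\mathrm{KL}$. Talagrand (1996) gives a coupling with a standard normal $Y$ such that $\mathbb E|Y'-Y|^2\le2\,\mathrm{KL}$. By convexity,

$$\log\mathbb Ee^{-\lambda F}=-\lambda\mathbb EF(Y')-\mathrm{KL}\le-\lambda\mathbb EF(Y)+\lambda\mathbb E\big[|\nabla F(Y)|\,|Y'-Y|\big]-\tfrac12\mathbb E|Y'-Y|^2 ,$$

and completing the square gives (A.1).

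Apply (A.1) to $F=\hat c+\sum_{g,r}s_g\psi_g(Z_{gr})$ with $\lambda=1/(2\kappa A)$. Write $\nu_{gr}=\mathbb EZ_{gr}$. Since $(\psi_g')^2\le2\psi_g$, the expected squared gradient in whitened coordinates is at most $\kappa\{\sigma_0^2+2\sum_{g,r}s_g^2\bar\psi_g(\nu_{gr})\}$. So with probability at least $1-\alpha/10$,

$$F\ge c+\sum_{g,r}s_g\Big(1-\frac{s_g}{2A}\Big)\bar\psi_g(\nu_{gr})-\frac{\sigma_0^2}{4A}-2\kappa A\log\frac{10}\alpha .$$

Each $\bar\psi_g$ is even and convex, so

$$\sum_r\{\bar\psi_g(\nu_{gr})-\bar\psi_g(0)\}\ge\bar\psi_g'(h_g)(\|\nu_g\|_\infty-h_g),$$

and the left side is nonnegative. Using $s_g\le A$ and the definitions of $s_g$ and $A$, we obtain

$$F-\sum_gK_gs_g\bar\psi_g(0)\ge c+\sum_gb_g(\|\nu_g\|_\infty-h_g)-\frac A2-2\kappa A\log\frac{10}\alpha .$$

Thus $U_2\ge c+\sum_gb_g\|\nu_g\|_\infty\ge f(\mu)$ on this event. A union bound proves (a).

*Length of $U_2$.* At $\mu=0$, the mean of $U_2$ is $H+2D+O(A)$. By the Poincaré inequality, its variance is at most $2\kappa A^2$. It remains to bound $A$.

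With $\phi$ the standard normal density, $\bar\psi_g(0)\le\int_0^\infty y^2\phi(\zeta_g+y)\,dy\le\frac12e^{-\zeta_g^2/2}$. Also

$$\bar\psi_g'(h_g)=\int_0^1\mathbb P(|N-\zeta_g-y|<h_g)\,dy .$$

If $\omega_g=1$, the event contains $\{u_g-1<N<u_g\}$. If $\omega_g<1$, then $u_g=\zeta_g=0$, and it contains $\{y-\omega_g<N<y\}$. In both cases $\bar\psi_g'(h_g)\ge\phi(1)\omega_ge^{-u_g^2/2}$, so $s_g\le9b_ge^{u_g^2/2}/\omega_g$.

When $\omega_g=1$, use $u_g^2\le2y_g$ and $\zeta_g^2/2-u_g^2=x_g-y_g$. When $\omega_g<1$, use $K_gb_g=D\omega_g^3$ and $\omega_g\ge b_g/D$. Either way,

$$s_g\le9D,\qquad K_gs_g^2\bar\psi_g(0)\le41Db_g\omega_g .$$

Hence $A^2\le\sigma_0^2+122D^2$. Chebyshev's inequality proves the upper bound in (b). ∎

### A.5 Tools for the lower bounds

Let $\iota=(\gamma-\alpha)/4$.

**Lemma A.1.** *Let $\Pi^0,\Pi^1$ be finitely supported priors whose mixtures are within $\iota$ in total variation. Suppose $\Pi^0(f\le x)\ge1-\iota$ and $\Pi^1(f\ge y)\ge1-\iota$. Then every valid $U'$ has $Q_\mu(U')\ge y-x$ for some $\mu$ in the support of $\Pi^0$.*

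*Proof.* The event $\{U'<y\}$ has probability at most $\alpha+\iota$ under $\Pi^1$, and hence at most $\alpha+2\iota$ under $\Pi^0$. So $\{U'<f(\mu)+y-x\}$ has probability at most $\alpha+3\iota<\gamma$ under $\Pi^0$. ∎

For a set $S$ of indices $(g,r)$, let $S_g$ be its part in group $g$ and $k_g=|S_g|$. Let $\mathbf C_S$ be the correlation matrix of $Z_S$.

**Lemma A.2.** *Let $n_0=\lceil\bar\kappa/\varepsilon^2\rceil$. There is a set $S$ with $k_g=\lfloor K_g/n_0\rfloor$ for every $g$ and $\|\mathbf C_S\|\le(1+\varepsilon)^2$.*

*Proof.* I use the following theorem of Marcus et al. (2015), in the manner of Bownik and Londner (2019). If $v_i$ are independent, finitely supported random vectors with $\sum_i\mathbb Ev_iv_i'=\mathbf I$ and $\mathbb E|v_i|^2\le\delta$, then $\|\sum_iv_iv_i'\|\le(1+\sqrt\delta)^2$ with positive probability. Adding short deterministic vectors extends this to $\sum_i\mathbb Ev_iv_i'\preceq\mathbf I$.

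Represent the $Z_{gr}$ by unit vectors whose Gram matrix is their correlation matrix. Form $\lfloor K_g/n_0\rfloor$ disjoint batches of size $n_0$ in each group. Draw one vector uniformly from each batch and multiply it by $\sqrt{n_0/\bar\kappa}$. The theorem with $\delta=n_0/\bar\kappa$ gives a selection with $\|\mathbf C_S\|\le(1+\sqrt{\bar\kappa/n_0})^2$. ∎

*Whitening.* Given $S$ and a base point $\mu_0$, put

$$\Xi=\mathbf C_S^{1/2},\qquad Y=\Xi^{-1}(Z_S-\mathbb E_{\mu_0}Z_S),\qquad\mu(\eta)=\mu_0+\operatorname{Cov}(X,Y)\eta .$$

In this submodel $Y\sim N(\eta,\mathbf I)$ is sufficient, and the mean of $Z_S$ moves by $\Xi\eta$. The rows of $\Xi$ have unit length, and $\Xi_{jj}\ge\|\mathbf C_S\|^{-1/2}$. The mean of $\hat c$ moves by $w'\eta$ for a vector with $|w|\le\sigma_0$. The mean of any $Z_{gr}$ moves by a linear form in $\eta$ of norm at most one.

### A.6 Proof of the lower bound in Proposition 4(b)

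*Step 1: two points.* Averaging over signs shows that some $v=v_0+\sum_gv_g$ has $\|v\|_\Sigma\ge\bar\sigma$. The point $\mu=\rho\Sigma v/\|v\|_\Sigma^2$ has $f(\mu)\ge\rho$. Applying the Neyman–Pearson lemma to this point and zero gives

$$R_0\ge\{\Phi^{-1}(1-\alpha)+\Phi^{-1}(\gamma)\}\,\bar\sigma . \tag{A.2}$$

*Step 2: one spike.* Let $\eta\in\mathbb R^k$ have a single entry $\pm h$, with uniform location and sign. The likelihood ratio to $N(0,\mathbf I)$ is $L=k^{-1}\sum_je^{-h^2/2}\cosh(hY_j)$. The squared Hellinger distance satisfies

$$\mathbb E(\sqrt L-1)^2\le\frac{\cosh h^2-1}k,\qquad\text{and}\qquad\mathbb E(\sqrt L-1)^2\le6e^{-y}\ \text{ if }h=\varrho(\log k,y). \tag{A.3}$$

The first bound is $\operatorname{Var}L$, and it implies the second when $y>\frac13\log k$.

Otherwise put $\zeta=\sqrt{2(\log k+y)}$ and $u=\sqrt{2y}$, so that $h=\zeta-u$ and $\zeta\ge2u$. Let $\tilde L$ keep only the terms of $L$ with $|Y_j|\le\zeta$. Then

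$$\delta:=\mathbb E(L-\tilde L)=\mathbb P(|h+N|>\zeta)\le e^{-y},\qquad\operatorname{Var}\tilde L\le\frac{e^{h^2}\Phi(\zeta-2h)}k\le\frac{e^{\zeta^2/2-u^2}}k=e^{-y}.$$

Hence $\mathbb E(\sqrt L-1)^2\le2\delta+2(\delta^2+\operatorname{Var}\tilde L)\le6e^{-y}$.

*Step 3: one spike per group.* Take $\mu_0=0$ and any $S$. Independently across groups, place a spike of height $\tilde h_g$, with $\tilde h_g^2\le k_g$, at a uniform location $j_g\in S_g$ with a uniform sign $\varsigma_g$. Omit groups with $k_g=0$. Then

$$f(\mu(\eta))\ge\sum_gb_g\tilde h_g\Xi_{j_gj_g}+w'\eta+\sum_{g\ne g'}\varsigma_g\varsigma_{g'}b_g\tilde h_{g'}\Xi_{j_gj_{g'}} .$$

Because $\tilde h_g^2/k_g\le1$ and the rows of $\Xi$ have unit length, the last two terms have second moments at most $\sigma_0^2$ and $2\sum_gb_g^2$.

Suppose the squared Hellinger distances of the groups sum to at most $\iota^2$. The total variation distance to the point $\mu=0$ is then at most $\iota$. Chebyshev's inequality and Lemma A.1 give

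$$R_0\ge\|\mathbf C_S\|^{-1/2}\sum_gb_g\tilde h_g-C\bar\sigma . \tag{A.4}$$

*Step 4: the term $D$.* Let $S$ contain all indices, and take $\tilde h_g=\sqrt\iota\,\omega_g$. By (A.3) and $\cosh x-1\le x^2$ on $[0,1]$, the Hellinger sum is at most

$$\iota^2\sum_g\omega_g^4/K_g\le\iota^2\sum_gb_g\omega_g/D=\iota^2 .$$

Thus $R_0\ge\sqrt{\iota/\bar\kappa}\,D-C\bar\sigma$. With (A.2), this gives $R_0\ge(\sigma_0+D)/C$.

*Step 5: the term $H$.* Only groups with $\omega_g=1$ contribute to $H$, and their $b_g$ sum to at most $D$. Take $S$ from Lemma A.2. For these groups, when $K_g\ge n_0$, set

$$\tilde h_g=\varrho(\log k_g,\ y_g+\log(6/\iota^2)),$$

and set $\tilde h_g=0$ for all other groups. Then $\tilde h_g^2\le2\log k_g\le k_g$. By (A.3), the Hellinger sum is at most $\iota^2$.

The function $\varrho$ is continuous. From its pieces, changing either argument by $\delta$ changes it by at most $3\sqrt\delta$. Also $k_g\ge K_g/(2n_0)$ when $K_g\ge n_0$, and $\varrho(x_g,y_g)\le\sqrt{2\log n_0}$ otherwise. Therefore $\sum_gb_g\tilde h_g\ge H-CD$. Since $\bar\sigma\le\sigma_0+D$, inequality (A.4) completes the proof. ∎

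### A.7 Proof of the lower bound in Proposition 4(c)

**Lemma A.3.** *Fix $\varepsilon\in(0,1)$ and $q>0$. For all large $k$, with $h=\sqrt{2(1-\varepsilon)\log k}$, there are priors $\Pi^0,\Pi^1$ on $\{0,\pm h\}^k$ such that:*

1. *each is a mixture of product laws whose coordinates are symmetric and satisfy $\mathbb Ee^{\eta_j^2/2}\le2$;*
2. *$\Pi^0(\eta=0)\ge1-\varepsilon$ and $\Pi^1(\max_j\eta_j=h)\ge1-\varepsilon$;*
3. *the two mixtures of $N(\eta,\mathbf I)$ are within $k^{-q-1}$ in total variation.*

*Proof.* Choose an integer $M$ with $(M+1)\varepsilon^3/2>q+1$. Put $\lambda_1=2\log(1/\varepsilon)$ and $\lambda_j=\lambda_1B^{j-1}$ for $j\le M+1$. Every polynomial $p$ of degree at most $M$ satisfies

$$p(0)=\sum_jw_jp(\lambda_j),\qquad w_j=\prod_{i\ne j}\frac{\lambda_i}{\lambda_i-\lambda_j}.$$

As $B\to\infty$, $w_1\to1$ and the other weights tend to zero. Normalize $\delta_0+\sum_jw_j^-\delta_{\lambda_j}$ and $\sum_jw_j^+\delta_{\lambda_j}$ to probability measures $\pi^0$ and $\pi^1$. They share their first $M$ moments. Fix $B$ so large that $\pi^0(\{0\})\ge1-\varepsilon$.

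Draw $\lambda$ from $\pi^0$ or $\pi^1$. Given $\lambda$, let the $\eta_j$ be independent, equal to each of $\pm h$ with probability $\lambda/(2k)$, and zero otherwise. Property 1 holds for large $k$ because $\mathbb Ee^{\eta_j^2/2}\le1+\lambda k^{-\varepsilon}$. Property 2 holds because $e^{-\lambda_1/2}=\varepsilon$.

Given $\lambda$, the likelihood ratio to $N(0,\mathbf I)$ is

$$\prod_j\Big(1+\frac\lambda kL_j\Big)=\sum_i\lambda^ik^{-i}e_i,\qquad L_j=e^{-h^2/2}\cosh(hY_j)-1,$$

where $e_i$ is the $i$th elementary symmetric polynomial in $L_1,\dots,L_k$.

For martingale differences $\xi_j$ and $1\le p\le2$, von Bahr and Esseen (1965) show that $\mathbb E|\sum_j\xi_j|^p\le2\sum_j\mathbb E|\xi_j|^p$. Writing $e_i=\sum_jL_je_{i-1}(L_1,\dots,L_{j-1})$, induction on $i$ gives $\mathbb E|e_i|^p\le(2k\,\mathbb E|L_1|^p)^i$.

Take $p=1+\varepsilon$. Then $\|L_1\|_p\le1+e^{\varepsilon h^2/2}\le2k^{\varepsilon(1-\varepsilon)}$, so

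$$\mathbb E|k^{-i}e_i|\le\big(4k^{1/p-1+\varepsilon(1-\varepsilon)}\big)^i\le(4k^{-\varepsilon^3/2})^i .$$

The terms with $i\le M$ cancel between the two mixtures. The total variation distance is therefore at most $\sum_{i>M}(4\lambda_{M+1}k^{-\varepsilon^3/2})^i$, which is below $k^{-q-1}$ for large $k$. ∎

Call a group *long* if $K_g\ge K_0$, for a large constant $K_0$. There are at most $(1+K_0)^q$ other groups, so they contribute at most $C\bar\sigma$ to $H_{\max}$.

Take $S$ from Lemma A.2 and keep only its long groups. Use the priors of Lemma A.3 independently on each $S_g$, with heights $\tilde h_g=\sqrt{2(1-\varepsilon)\log k_g}$. For $K_0$ large, the total variation distance is at most

$$\sum_{\rm long}k_g^{-q-1}\le\frac{(4n_0)^{q+1}}{K_0}\le\iota,$$

and $\sum_{\rm long}b_g\tilde h_g\ge(1-2\varepsilon)H_{\max}-C\bar\sigma$.

Let $\mu_0$ give the $Z_{gr}$ a common large positive mean on $S$ and mean zero elsewhere. The priors have finite support. We can therefore choose this mean so large that, at every $\mu(\eta)$, each long group's sup-norm is attained on $S_g$ with a positive sign.

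By property 1, conditional on the mixing variables, every linear form $v'\eta$ is sub-Gaussian with scale at most an absolute constant times $|v|$. Row $j$ of $\Xi-\mathbf I$ has squared length $2-2\Xi_{jj}\le2\varepsilon$. The sub-Gaussian maximal inequality thus gives, under both priors,

$$\mathbb E\Big|f(\mu(\eta))-f(\mu_0)-\sum_{\rm long}b_g\max_{j\in S_g}\eta_j\Big|\le C_0\sqrt\varepsilon\,H_{\max}+C\bar\sigma ,$$

with $C_0$ absolute. The last term accounts for $\hat c$ and the groups that are not long.

By property 2, the sum inside the absolute value is within $2\varepsilon H_{\max}$ in mean of zero under $\Pi^0$, and of $\sum_{\rm long}b_g\tilde h_g$ under $\Pi^1$. Markov's inequality and Lemma A.1 give

$$R_{\max}\ge(1-C_1\sqrt\varepsilon)H_{\max}-C\bar\sigma,$$

where $C_1$ depends only on $\iota$. Renaming $\varepsilon$ and using $R_{\max}\ge R_0$ with (A.2) completes the proof. ∎

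### A.8 Proof of Proposition 4(d)

Since $\operatorname{Var}f(X)\le\kappa\bar\sigma^2$, Chebyshev's inequality gives

$$Q_0(U')\ge\sum_gb_g\,\mathbb E_0\|Z_g\|_\infty-C\bar\sigma .$$

Each expectation is at least $\sqrt{2/\pi}>1/2$. For $\varepsilon<1/3$, the correlations within the set of Lemma A.2 are at most $3\varepsilon$. When $K_g\ge n_0$, the Sudakov–Fernique comparison with independent normal variables gives

$$\mathbb E_0\|Z_g\|_\infty\ge\sqrt{1-3\varepsilon}\,\sqrt{2\log K_g}-C .$$

When $K_g<n_0$, the same inequality holds after enlarging $C$. Renaming $\varepsilon$ proves the claim. ∎
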